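\documentclass[a4paper,11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title{The graphs whose edge lengths determine the curvature of space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph \emph{determines curvature} in dimension $d$ if the geodesic edge
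lengths of almost any realisation in a $d$-dimensional Euclidean, spherical or
hyperbolic space cannot be reproduced at a different curvature. It is classical
that the six distances between four points of a surface can fit two different
curvatures. In this paper we characterise, for every $d\geq 2$, the graphs that
determine curvature: they are exactly those whose generic realisations in $\R^d$
have at least two linearly independent stresses. As a consequence we
characterise generic global rigidity in a space of unknown curvature. For $d=2$
the conditions are $3$-connectivity, redundant rigidity and $|E|\geq 2|V|-1$.
Uniqueness is derived from Ax's functional transcendence theorem. Non-uniqueness
is derived by combining antipodal switching with limits in which the sphere
becomes flat.
\end{abstract}

\section{Introduction}\label{sec:intro}

A (finite simple) graph is \emph{globally $d$-rigid} if each of its generic
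realisations in $\R^d$ is determined up to isometry by its edge lengths. These
graphs are characterised by stress matrices \cite{Con05,GHT10}, and
combinatorially when $d=2$ \cite{JJ05}. The same graphs have this property on
the sphere \cite{CW10} and in hyperbolic space \cite{GT14}. In all of these
results the ambient space is given in advance. An observer who can only measure
some distances does not know that space, and has to recover it from the
measurements as well.

To be precise, let $M_\kappa$ be the complete simply connected $d$-dimensional
Riemannian manifold of constant curvature $\kappa\in\R$. A \emph{realisation} of
a graph $G=(V,E)$ is a point $p\in M_\kappa^V$, and $\ell_\kappa(p)\in\R^E$ is
its vector of geodesic edge lengths. The \emph{compatible curvatures} of $p$ are
the elements of
\[
 \Sigma(G,p):=\{\kappa'\in\R:\ \ell_{\kappa'}(q)=\ell_\kappa(p)
 \text{ for some } q\in M_{\kappa'}^V\}.
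\]
We say that $G$ \emph{determines curvature} in dimension $d$ if, for every
$\kappa$, we have $\Sigma(G,p)=\{\kappa\}$ for almost every $p\in M_\kappa^V$.
Which graphs have this property?

For $G=K_4$ and $d=2$, the compatible curvatures are the embedding curvatures on
which Wald based his metric theory of surfaces \cite{Wald}. They need not be
unique, and they were studied in detail by Blumenthal \cite{Blumenthal} and
Berestovski\u{\i} \cite{Berestovskii}. Recovering curvature from all distances
within a finite set is also a problem in statistics \cite{LCM23}. For general
graphs, the closest work we know is by Nixon, Schulze, Tanigawa and Whiteley
\cite{NSTW18}, who study frameworks on spheres of variable radius. They consider
infinitesimal rigidity, and their bars are chords, so their equations are
polynomial. Our question is global, and the equations for geodesic lengths are
transcendental in $\kappa$. We know of no earlier answer to it.

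\subsection{Our contributions}

Let $r_d(G)$ be the rank of the rigidity matrix of a generic realisation of $G$
in $\R^d$, and let
\[
 s_d(G):=|E|-r_d(G)
\]
be the dimension of its space of stresses. This number alone governs the
compatible curvatures.

\begin{theorem}\label{t:main}
Let $G$ be a graph, $d\geq 2$ and $\kappa\in\R$. The following hold for almost
every $p\in M_\kappa^V$.
\begin{enumerate}
\item If $s_d(G)=0$, then $\Sigma(G,p)$ contains an open interval around $\kappa$.
\item If $s_d(G)=1$, then $\Sigma(G,p)$ is finite.
\item If $s_d(G)\geq 2$, then $\Sigma(G,p)=\{\kappa\}$.
\end{enumerate}
\end{theorem}

The ambiguity of four points turns out to be shared by every graph in the second
case.

\begin{theorem}\label{t:one}
Let $d\geq 2$ and $s_d(G)=1$. Then there is a non-empty open set of realisations
$p$ of $G$ on the unit sphere with $|\Sigma(G,p)|\geq 2$.
\end{theorem}

\begin{corollary}\label{c:main}
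A graph $G$ determines curvature in dimension $d\geq 2$ if and only if
$s_d(G)\geq 2$.
\end{corollary}

Two stresses impose two equations on one unknown $\kappa'$. The difficulty in
Theorem \ref{t:main} is to exclude that they have a second common root. We show
that a second root would give the lengths and their exponentials more algebraic
relations than Ax's theorem \cite{Ax71} permits. This use of Ax's theorem is
modelled on the theory of anomalous intersections \cite{BMZ07}.

For Theorem \ref{t:one} we look for realisations at which two compatible
curvatures collide. We find them by moving some vertices to their antipodes,
which is known to preserve infinitesimal rigidity \cite{SW12}, and by shrinking
the realisation until the sphere looks flat. Deforming regular Euclidean
solutions to spherical ones is a technique used by Dewar and Grasegger
\cite{DG23} to compare realisation numbers.

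\subsection{Structure of paper}

Section \ref{sec:prelim} contains the background on the three geometries. In
Section \ref{sec:ax} we establish the transcendence properties of edge lengths.
Theorems \ref{t:main} and \ref{t:one} are proved in Sections \ref{sec:main} and
\ref{sec:one} respectively. We finish in Section \ref{sec:global} with the
consequences for global rigidity.

\section{Preliminary results for spaces of constant curvature}\label{sec:prelim}

Throughout the paper $d\geq 2$ and $E\neq\emptyset$. We write $r=r_d(G)$ and
$s=s_d(G)$, and we write $\ell$ for $\ell_\kappa$ when $\kappa$ is clear.
Functions such as $\cosh$ are applied to vectors coordinatewise.

\subsection{Length maps and their varieties}

Let $N_\kappa\subset M_\kappa^V$ be the set of realisations in which no two
vertices are coincident or antipodal. Its complement has codimension at least
$2$. Hence $N_\kappa$ is a connected open set of full measure, and $\ell$ is
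real analytic on it.

Let $\cV_0\subset\C^E$ be the Zariski closure of the set of vectors of squared
edge lengths of realisations in $\R^d$. It is an irreducible cone of dimension
$r$. Let $\cV\subset\C^E$ be the Zariski closure of the image of
\[
 \{x\in\C^{d+1}:x\cdot x=1\}^V\to\C^E,\qquad p\mapsto(p_i\cdot p_j)_{ij\in E},
\]
where the dot product is bilinear. It is irreducible. Central projection
preserves the rank of the rigidity matrix (\cite[Chapter V]{Pog73}; see
\cite[Section 4]{DG23} for the complex sphere), so $\dim\cV=r$ too.

Both the real sphere and the hyperboloid are real forms of the complex sphere.
Therefore, if $\kappa\neq0$ and $c^2=-\kappa$, then
\begin{equation}\label{eq:variety}
 \cosh\bigl(c\,\ell_\kappa(p)\bigr)\in\cV\qquad\text{for all }p\in M_\kappa^V,
\end{equation}
and the image of any non-empty open set of realisations is Zariski dense in
$\cV$. For every $\kappa$ the maximum rank of $\diff\ell_\kappa$ on $N_\kappa$
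is $r$. A realisation attaining this rank is \emph{regular}. The non-regular
realisations form a proper analytic subset of $N_\kappa$.

We use the standard fact that a real analytic set has a locally finite
stratification into analytic submanifolds \cite{BM88}.

\subsection{One model for all curvatures}

The metric $|\diff x|^2/(1+\kappa|x|^2/4)^2$ on
$\{x\in\R^d:1+\kappa|x|^2/4>0\}$ is a model of $M_\kappa$, with one point
missing if $\kappa>0$. Its distance function $D(\kappa,x,y)$ satisfies
\[
 \frac{2}{\sqrt\kappa}\sin\frac{\sqrt\kappa\,D(\kappa,x,y)}{2}
 =\frac{|x-y|}{\sqrt{(1+\kappa|x|^2/4)(1+\kappa|y|^2/4)}} .
\]
So $D$ is analytic in $(\kappa,x,y)$, also at $\kappa=0$, provided that $x$ and
$y$ are neither equal nor antipodal. Furthermore,
\begin{equation}\label{eq:scale}
 D(\kappa,\varepsilon x,\varepsilon y)=\varepsilon D(\varepsilon^2\kappa,x,y)
 \qquad(\varepsilon>0).
\end{equation}

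\section{Transcendence of edge lengths}\label{sec:ax}

In this section $O$ is a non-empty connected open subset of $N_\kappa$, and all
transcendence degrees are taken over $\C$. We require the following form of Ax's
theorem.

\begin{theorem}[{\cite[Theorem 3]{Ax71}}]\label{t:ax}
Let $y_1,\dots,y_n$ be complex-valued real analytic functions on $O$. Suppose
that their span over $\Q$, taken modulo constant functions, has dimension $m$,
and that their Jacobian matrix has generic rank $\rho$. Then
\[
 \trdeg\C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\geq m+\rho .
\]
\end{theorem}

We will often combine it with the observation that
\begin{equation}\label{eq:exp}
 \cosh y\in\cV\text{ on }O\quad\Longrightarrow\quad\trdeg\C(e^y)\leq r ,
\end{equation}
which holds because $e^{y_e}$ is algebraic over $\C(\cosh y_e)$.

\begin{lemma}\label{l:indep}
The functions $\ell_e$, $e\in E$, on $O$ are linearly independent over $\C$
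modulo constants. If $\kappa\neq0$, then they are algebraically independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_e a_e\ell_e$ is constant on $O$. It is then constant on
$N_\kappa$ by analyticity, and on $M_\kappa^V$ by continuity. Fix an edge $ij$
and a realisation in which $p_i=p_j$ and no other pair is coincident or
antipodal. There $\ell_{ij}$ is not differentiable, whereas every other $\ell_e$
is. Hence $a_{ij}=0$.

Now let $\kappa\neq 0$, $c^2=-\kappa$ and $y=c\ell$. Theorem \ref{t:ax} gives
$\trdeg\C(y,e^y)\geq|E|+r$. By \eqref{eq:variety} and \eqref{eq:exp} we obtain
$\trdeg\C(y)\geq|E|$.
\end{proof}

Our next result rules out a second curvature that does not depend on the
realisation.

\begin{lemma}\label{l:constant}
Let $\kappa\neq0$, $c^2=-\kappa$ and $y=c\ell$. If $\cosh(ty)\in\cV$ on $O$ for
a constant $t\in\R\setminus\{0,\pm1\}$, then $s=0$.
\end{lemma}

\begin{proof}
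Define the analytic set $\cY:=\{z\in\C^E:\cosh z\in\cV\}$. Let $\Gamma$ be the
group generated by the sign changes of coordinates and the translations by
$(2\pi i\Z)^E$. Let $\cV^\circ$ be the set of smooth points of $\cV$ with no
coordinate equal to $\pm1$; it is connected and dense in $\cV$. Over $\cV^\circ$
the map $\cosh$ is a Galois covering with group $\Gamma$. Since $\cosh$ is an
open map, the preimage $\cY^\circ$ of $\cV^\circ$ is dense in $\cY$. It follows
that $\cY$ has pure dimension $r$ and that $\Gamma$ permutes its irreducible
components transitively.

Shrink $O$ so that $y(O)$ is an $r$-dimensional real submanifold contained in
$\cY^\circ$, and let $\cY_1$ be the component containing it. As
$y(O)\subset c\R^E$ is totally real, a holomorphic function vanishing on $y(O)$
vanishes on $\cY_1$. Thus $t\cY_1\subset\cY$, and comparing dimensions gives
$t\cY_1=\gamma\cY_1$ for some $\gamma\in\Gamma$. The affine bijection
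$A(z):=\gamma^{-1}(tz)$ therefore maps $\cY_1$ onto itself. The linear part of
$A^2$ is $t^2I$, so $A^2(z)=z_0+t^2(z-z_0)$ for some $z_0\in\C^E$.

Take $z\in\cY_1$ and a polynomial $P$ vanishing on $\cV$. The entire function
$\theta\mapsto P(\cosh(z_0+\theta(z-z_0)))$ vanishes at $t^{2k}$ for every
$k\in\Z$. These points accumulate at $0$, so the function is zero. In
particular $y':=z_0+\sqrt2(y-z_0)$ satisfies $\cosh y'\in\cV$ on $O$.

By Lemma \ref{l:indep}, the $2|E|$ coordinates of $y$ and $y'$ are linearly
independent over $\Q$ modulo constants. Since $\C(y,y')=\C(y)$, Theorem
\ref{t:ax} and \eqref{eq:exp} give $2|E|+r\leq|E|+2r$. Hence $s=0$.
\end{proof}

We now allow the second curvature to vary.

\begin{proposition}\label{p:variable}
Let $c'\colon O\to\C\setminus\{0\}$ be real analytic, with $-c'(p)^2\neq\kappa$
for all $p\in O$. If $\cosh(c'\ell)\in\cV$ on $O$, then $s\leq1$.
\end{proposition}

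\begin{proof}
Put $y':=c'\ell$. We split the proof into two cases.

\textbf{(Case 1: $\kappa=0$.)}
The map $y'$ takes values in the $r$-dimensional cone $\{z:z^2\in\cV_0\}$, so
$\trdeg\C(y')\leq r$. The ratios $y'_e/y'_f$ equal the ratios $\ell_e/\ell_f$,
so the Jacobian of $y'$ has generic rank at least $r-1$. If the coordinates of
$y'$ are linearly independent over $\Q$ modulo constants, then Theorem
\ref{t:ax} gives $|E|+r-1\leq 2r$, as required.

Otherwise $b\cdot y'=k$ for some non-zero $b\in\Q^E$ and some constant $k$.
Lemma \ref{l:indep} shows that $k\neq0$. It also shows that this relation is
unique up to a scalar, because two independent relations could be combined into
one with zero right-hand side. The hyperplane $b\cdot z=k$ contains no component
of a cone, so now $\trdeg\C(y')\leq r-1$. Theorem \ref{t:ax} gives
$(|E|-1)+(r-1)\leq 2r-1$, and again $s\leq1$.

\textbf{(Case 2: $\kappa\neq0$.)}
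Let $c^2=-\kappa$, $y=c\ell$ and $t=c'/c$, so that $y'=ty$ and $t^2\neq1$. Let
$n$ be the dimension of the space of pairs $(a,b)\in\Q^E\times\Q^E$ for which
$a\cdot y+b\cdot y'$ is constant. Theorem \ref{t:ax} and \eqref{eq:exp} give
\begin{equation}\label{eq:count}
 2|E|-n+r\leq\trdeg\C(y,t)+2r .
\end{equation}
If $n=0$, we conclude by using $\trdeg\C(y,t)\leq|E|+1$.

Suppose that $n\geq1$, and take a non-trivial relation $a\cdot y+b\cdot y'=k$.
By Lemma \ref{l:indep} we have $b\neq0$, and so
\[
 t=\frac{k-a\cdot y}{b\cdot y}\in\C(y).
\]
Hence $\trdeg\C(y,t)=|E|$, and for $n=1$ the inequality \eqref{eq:count} once
more gives $s\leq1$.

Finally let $n\geq2$, and take an independent relation
$\tilde a\cdot y+\tilde b\cdot y'=\tilde k$. The vectors $b$ and $\tilde b$ are
linearly independent, since no non-trivial relation has $b=0$. As the
coordinates of $y$ are algebraically independent,
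\[
 (k-a\cdot Y)(\tilde b\cdot Y)=(\tilde k-\tilde a\cdot Y)(b\cdot Y)
\]
is an identity of polynomials in $Y$. Therefore $b\cdot Y$ divides $k-a\cdot Y$,
which means that $t$ is a rational constant. Lemma \ref{l:constant} now gives
$s=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{(1)} Let $s=0$ and let $p$ be regular. After applying an isometry, $p$
lies in the model of Section \ref{sec:prelim}. The map
$(\kappa',q)\mapsto\ell_{\kappa'}(q)$ is analytic near $(\kappa,p)$, and its
derivative in $q$ is surjective. By the implicit function theorem, the equation
$\ell_{\kappa'}(q)=\ell_\kappa(p)$ has a solution for every $\kappa'$ near
$\kappa$.

\textbf{(2)} Let $s\geq1$. We first find $\theta_0\in\C$ such that
$\cosh(\theta_0\ell)$ does not always lie in $\cV$. If $\kappa\neq0$, then
$\theta_0=\sqrt{-2\kappa}$ works by Lemma \ref{l:constant}. If $\kappa=0$, then
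$\theta_0=1$ works: otherwise $\trdeg\C(\ell,e^\ell)\leq2r$, and Theorem
\ref{t:ax} would give $|E|+r\leq2r$.

Hence there is a polynomial $P$ vanishing on $\cV$ such that the entire function
\[
 h_p(\theta):=P(\cosh(\theta\ell(p)))
\]
is non-zero for all $p$ outside a proper analytic subset of $N_\kappa$. By
\eqref{eq:variety}, every non-zero $\kappa'\in\Sigma(G,p)$ equals $-\theta^2$
for a zero $\theta$ of $h_p$ on the positive real or positive imaginary axis. As
$h_p$ is a finite sum of exponentials with real exponents, it has no large real
zeros. If $\kappa'>0$, then $\sqrt{\kappa'}\max_e\ell_e(p)\leq\pi$. So the
relevant zeros lie in a bounded set, and there are finitely many of them.

\textbf{(3)} Let $s\geq2$. If $\kappa\neq0$ and $0\in\Sigma(G,p)$, then
$\ell(p)^2\in\cV_0$. By Lemma \ref{l:indep}, this confines $p$ to a proper
analytic subset of $N_\kappa$.

To deal with non-zero curvatures, define for $\sigma\in\{1,i\}$ the set
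\[
 A_\sigma:=\{(p,\rho)\in N_\kappa\times\R_{>0}:\
 -(\sigma\rho)^2\neq\kappa,\ \cosh(\sigma\rho\,\ell(p))\in\cV\}.
\]
It is a countable union of analytic submanifolds. Suppose that its projection to
$N_\kappa$ is not a null set. By Sard's theorem the projection is a submersion
at some point of one of these submanifolds. It therefore has an analytic section
$p\mapsto(p,\rho(p))$ over a connected open set $O$. Applying Proposition
\ref{p:variable} with $c'=\sigma\rho$ gives $s\leq1$, a contradiction. Thus both
projections are null sets. By \eqref{eq:variety} they contain every
$p\in N_\kappa$ that has a compatible curvature outside $\{0,\kappa\}$.
\end{proof}

\section{Graphs with a single stress}\label{sec:one}

In this section $s=1$, so $G$ contains exactly one circuit $C$ of the generic
rigidity matroid. We prove Theorem \ref{t:one} separately for $d=2$ and for
$d\geq3$.

\subsection{The plane}

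For $v\in V$, let $\mathbf 1_v\in\R^E$ be the indicator vector of the edges at
$v$. If $v$ is nearly antipodal to all other vertices, then a small change of
the radius acts like a common offset in the lengths at $v$. The next lemma makes
this precise.

\begin{lemma}\label{l:offset}
Suppose that $x,x'\in N_0$ and $\tau\neq0$ satisfy
$\ell_0(x')=\ell_0(x)+\tau\mathbf 1_v$, and that $\mathbf 1_v$ together with the
image of $\diff\ell_0(x')$ spans $\R^E$. Then the conclusion of Theorem
\ref{t:one} holds for $G$.
\end{lemma}

\begin{proof}
Given $z\in N_0$ and a small $\varepsilon>0$, define a realisation on the sphere
of radius $R$ as follows. In the model of Section \ref{sec:prelim}, place each
vertex $i\neq v$ at $\varepsilon z_i$, and place $v$ at the antipode of
$\varepsilon z_v$. By \eqref{eq:scale}, an edge $ij$ then has length
$\varepsilon D(\varepsilon^2/R^2,z_i,z_j)$ if it avoids $v$, and length
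$\pi R-\varepsilon D(\varepsilon^2/R^2,z_i,z_j)$ otherwise.

Compare the realisation built from $z$ at radius $1$ with the one built from
$z'$ at radius $R=1+\varepsilon\eta/\pi$. They have the same edge lengths if and
only if
\[
 \ell_{\varepsilon^2/R^2}(z')-\eta\mathbf 1_v=\ell_{\varepsilon^2}(z).
\]
This equation is analytic at $\varepsilon=0$. There it has the solution
$(z,z',\eta)=(x,x',\tau)$, at which the derivative in $(z',\eta)$ is surjective.
By the implicit function theorem it has a solution with $\eta\neq0$ for all
small $\varepsilon$ and all $z$ near $x$. Fixing $\varepsilon>0$ and varying $z$
gives the required open set.
\end{proof}

Distances to three points of the plane, known only up to a common offset, can
have two solutions. This phenomenon is familiar from satellite positioning
\cite{AC91}. To use it inside an arbitrary graph we need a result of Jackson and
Jord\'an.

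\begin{theorem}[\cite{JJcollinear}]\label{t:collinear}
Let $v,a,b$ be distinct vertices of a minimally $2$-rigid graph. The graph has
an infinitesimally rigid realisation in $\R^2$ with $v,a,b$ collinear if and
only if it has no minimally $2$-rigid subgraph in which each of $v,a,b$ has
degree two.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:one} for $d=2$]
The circuit $C$ has $2|V(C)|-2$ edges and minimum degree at least three. Hence
it has a vertex $v$ with exactly three neighbours $a,b,c$ in $C$. The graph
$C-v$ is minimally $2$-rigid. So is $B:=C-vb$, and $B$ is infinitesimally rigid
when $C-v$ is generic and $v$ is a general point of the line through $a$ and
$b$.

The graph $G-vb$ is independent. Extend it to a minimally $2$-rigid graph on
$V$, and suppose that this graph has a minimally $2$-rigid subgraph $H$ in which
$v,a,b$ have degree two. Two minimally $2$-rigid subgraphs of an independent
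graph that share at least two vertices have a minimally $2$-rigid intersection.
Thus $H\cap B$ is minimally $2$-rigid, and $v,a,b$ have degree two in it. This
contradicts Theorem \ref{t:collinear} for $B$.

By Theorem \ref{t:collinear}, the rigidity matrix of $G-vb$ therefore has
independent rows at a general realisation with $v,a,b$ collinear. Fix such a
realisation $x^0\in N_0$ in which $a$ lies between $v$ and $b$, and $c$ lies off
their line. We abbreviate $x^0_a,x^0_b,x^0_c$ to $a,b,c$, and define
\[
 \Theta\colon\R^2\to\R^2,\qquad
 y\mapsto\bigl(|y-b|-|y-a|,\ |y-c|-|y-a|\bigr).
\]
The first coordinate of $\Theta$ attains its maximum exactly on the ray that
starts at $a$ and passes through $x^0_v$. So $\Theta$ maps no neighbourhood of
$x^0_v$ onto an open set. By invariance of domain there are points $y\neq y'$,
arbitrarily close to $x_v^0$, with $\Theta(y)=\Theta(y')$. The difference
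$\tau:=|y'-u|-|y-u|$ is then the same for $u=a,b,c$. It is non-zero because
$a,b,c$ are not collinear.

The second coordinate of $\Theta$ is strictly monotone along the ray, so $y$ and
$y'$ do not both lie on it. Comparing first coordinates shows that neither does.
Hence the three unit vectors from $y'$ towards $a,b,c$ are distinct.

Let $x$ and $\tilde x$ be obtained from $x^0$ by moving $v$ to $y$ and to $y'$
respectively. The length map of $G-vb$ is a submersion at $x^0$. So there is
$x'$ near $x^0$ such that
\begin{equation}\label{eq:offset}
 \ell_0(x')=\ell_0(x)+\tau\mathbf 1_v
\end{equation}
holds on all edges other than $vb$. The realisations $x'$ and $\tilde x$ give
the same lengths to the edges of $B$, and $B$ is infinitesimally rigid at $x^0$.
They are therefore congruent on $V(C)$, provided that $y$ and $y'$ are close
enough to $x_v^0$. Thus \eqref{eq:offset} holds on $vb$ too.

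The image of $\diff\ell_0(x')$ is a hyperplane. Its normal vector $w$ is
supported on $C$, and $w_{vb}\neq0$ because $G-vb$ is independent at $x'$.
Equilibrium at $v$ says that $(w_{va},w_{vb},w_{vc})$ is a linear dependency
between three distinct unit vectors. Three distinct points of a circle are
affinely independent, so $w\cdot\mathbf 1_v=w_{va}+w_{vb}+w_{vc}\neq0$. The
result now follows from Lemma \ref{l:offset}.
\end{proof}

\subsection{Higher dimensions}

A circuit need not have a vertex of degree $d+1$ when $d\geq3$. Instead we
follow the stress over the whole space of realisations. Write $N=N_1$, and view
the unit sphere as a subset of $\R^{d+1}$.

A \emph{stress} of $p\in(\R^{d+1})^V$ is a vector $\Omega\in\R^E$ with
$\sum_{j}\Omega_{ij}\,p_i\wedge p_j=0$ for every $i\in V$. Since $s=1$, the
solutions over the field of rational functions in $p$ form a line. We fix a
solution $\Omega(p)$ whose entries are polynomials with no common factor
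(compare \cite{WW83}). It is unique up to a constant, and its zero set has
codimension at least two.

Let $T\in\GL_{d+1}(\R)$, $\lambda\in(\R\setminus\{0\})^V$ and
$p_i'=\lambda_iTp_i$. By uniqueness,
\begin{equation}\label{eq:transform}
 \lambda_i\lambda_j\,\Omega_{ij}(p')=\chi(T,\lambda)\,\Omega_{ij}(p)
\end{equation}
for a continuous character $\chi$ with values in $\R\setminus\{0\}$. For
$p\in N$ we define
\[
 w_e(p):=\Omega_e(p)\sin\ell_e(p),\qquad \psi(p):=\sum_{e\in E}w_e(p)\,\ell_e(p).
\]
The vector $w(p)$ is orthogonal to the image of $\diff\ell(p)$. So, when $p$ is
regular and $w(p)\neq0$, the value $\psi(p)$ is zero exactly when a rescaling of
all lengths can be realised to first order.

Write $T{*}p:=(Tp_i/|Tp_i|)_{i\in V}$. If $\det T>0$, then \eqref{eq:transform}
gives
\begin{equation}\label{eq:orbit}
 w_{ij}(T{*}p)=\alpha\,\Omega_{ij}(p)\,|Tp_i\wedge Tp_j|
\end{equation}
for some $\alpha>0$ that does not depend on the edge $ij$.

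Let $N'$ be the set of $p\in N$ such that $\Omega(p)\neq0$ and any three of the
vectors $p_i$ are linearly independent. Since $d\geq3$, its complement has
codimension at least two, and so $N'$ is connected.

We will use the following degeneration twice. Given $p\in N'$ and an edge $ab$,
choose $\mu>0$ so that $z=p_a+\mu p_b$ lies in the span of no other pair
$p_i,p_j$. Let $T_\delta$ multiply $z$ by $\delta>0$ and fix $z^\perp$
pointwise. Then:
\begin{itemize}
\item[(a)] $|T_\delta p_a\wedge T_\delta p_b|=\delta|p_a\wedge p_b|$, and
$\ell_{ab}(T_\delta{*}p)\to\pi$ as $\delta\to0$;
\item[(b)] for every other edge $ij$, both $|T_\delta p_i\wedge T_\delta p_j|$
and $\ell_{ij}(T_\delta{*}p)$ extend to positive analytic functions of
$\delta^2$ near $\delta=0$.
\end{itemize}

\begin{lemma}\label{l:sign}
The function $\psi$ takes both positive and negative values on $N$.
\end{lemma}

\begin{proof}
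Suppose not. After changing the sign of $\Omega$ we have $\psi\geq0$. For
$\epsilon\in\{\pm1\}^V$, put $\epsilon p:=(\epsilon_ip_i)_{i\in V}$ and
$\chi(\epsilon):=\chi(I,\epsilon)$. If $\epsilon_i\neq\epsilon_j$, then
$\ell_{ij}(\epsilon p)=\pi-\ell_{ij}(p)$. Hence \eqref{eq:transform} gives
\begin{equation}\label{eq:switch}
 0\leq\psi(\epsilon p)=\chi(\epsilon)\Bigl(\psi(p)
 -\frac\pi2\sum_{ij\in E}w_{ij}(p)(1-\epsilon_i\epsilon_j)\Bigr).
\end{equation}
The character $\chi(\epsilon)$ is a monomial in $\epsilon$. Each Fourier
coefficient of a non-negative function on $\{\pm1\}^V$ is bounded in absolute
value by the mean of the function. The numbers $\frac\pi2w_{ij}(p)$ are among
the Fourier coefficients of \eqref{eq:switch}. We distinguish three cases.

\textbf{(Case 1: $\chi(\epsilon)$ is neither $1$ nor $\epsilon_a\epsilon_b$ for
an edge $ab$.)} The mean of \eqref{eq:switch} is zero. Hence $w(p)=0$ for all
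$p$, which is false.

\textbf{(Case 2: $\chi(\epsilon)=\epsilon_a\epsilon_b$ for an edge $ab$.)} Now
$|w_e(p)|\leq w_{ab}(p)$ for all $e$ and $p$. Take $p\in N'$. By equilibrium,
$\Omega_e(p)\neq0$ for some edge $e\neq ab$. By \eqref{eq:orbit}, (a) and (b),
the ratio $w_{ab}/w_e$ at $T_\delta{*}p$ tends to zero with $\delta$. This is a
contradiction.

\textbf{(Case 3: $\chi(\epsilon)=1$.)} Here \eqref{eq:switch} says that, for
every $S\subset V$,
\[
 \pi\sum_{i\in S,\,j\notin S}w_{ij}(p)\leq\psi(p).
\]
Choose a generic $x\in(\R^d)^V$, and let $\omega$ be the value of $\Omega$ at
the vectors $(1,x_i)$. Then $\omega\neq0$ and $\sum_j\omega_{ij}(x_i-x_j)=0$ for
each $i$. Apply the last inequality to the normalisations of the vectors
$(1,\delta x_i)$, and let $\delta\to0$. All lengths tend to zero, while a
positive multiple of $w$ tends to $(\omega_{ij}|x_i-x_j|)_{ij\in E}$. Thus
\[
 \sum_{i\in S,\,j\notin S}\omega_{ij}|x_i-x_j|\leq0
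 \qquad\text{for all }S\subset V.
\]
For $h\in\R^d$, take $S=\{i:h\cdot x_i>u\}$ and integrate over $u\in\R$. We
obtain
\[
 f(h):=\sum_{ij\in E}\omega_{ij}\,|x_i-x_j|\,|h\cdot(x_i-x_j)|\leq0 .
\]
The mean of $f$ over the unit sphere is a multiple of
$\sum_{ij}\omega_{ij}|x_i-x_j|^2$, which vanishes by equilibrium. So $f=0$. As
no two edges are parallel, $f$ fails to be differentiable along the hyperplane
orthogonal to any edge $ij$ with $\omega_{ij}\neq0$. Hence $\omega=0$, a
contradiction.
\end{proof}

Stratify the zero set of $\psi$ in $N'$. Removing the strata of codimension at
least two leaves $N'$ connected. By Lemma \ref{l:sign} there is therefore a
small connected analytic hypersurface $H\subset N'$ on which $\psi$ vanishes,
and on the two sides of which $\psi$ has opposite signs. We next show that $H$
avoids two kinds of degeneracy.

\begin{lemma}\label{l:regular}
The hypersurface $H$ contains a regular realisation.
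\end{lemma}

\begin{proof}
The set $Z$ of non-regular realisations is semialgebraic, has empty interior,
and is invariant under $p\mapsto T{*}p$. Suppose that $H\subset Z$. Then $Z$ and
$H$ have the same dimension, so they coincide near some $p\in H$. Hence
$\psi(T{*}p)=0$ for all $T$ near the identity. By \eqref{eq:orbit} and
analyticity,
\[
 \sum_{ij\in E}\Omega_{ij}(p)\,|Tp_i\wedge Tp_j|\,\ell_{ij}(T{*}p)=0
 \qquad\text{whenever }\det T>0 .
\]
Choose an edge $ab$ with $\Omega_{ab}(p)\neq0$, and put $T=T_\delta$. By (a) and
(b), the left-hand side is an analytic function of $\delta^2$ plus
$\delta\,\Omega_{ab}(p)|p_a\wedge p_b|(\pi+o(1))$. This cannot vanish for all
$\delta>0$.
\end{proof}

Since $s=1$, the variety $\cV$ is a hypersurface. Let $P$ be its irreducible
defining polynomial.

\begin{lemma}\label{l:base}
Every non-empty open subset of $H$ contains a point $p$ for which the function
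$t\mapsto P(\cos(t\ell(p)))$ is not identically zero.
\end{lemma}

\begin{proof}
Write $P(\cos y)=\sum_{\nu\in\Z^E}c_\nu e^{i\nu\cdot y}$, a finite sum. Suppose
that the function vanishes identically for some $p$, and let
$L:=\{\nu\in\Z^E:\nu\cdot\ell(p)=0\}$. Exponentials with distinct frequencies
are linearly independent, so the coefficients $c_\nu$ sum to zero over each
coset of $L$. Hence $P(\cos y)=0$ on the subspace $L^\perp\subset\C^E$. In
particular $L\neq0$.

Suppose that $L=\Z\nu$ has rank one. Then $\cos(L^\perp)$ is the image of a
subtorus of codimension one under a finite map. It is thus an irreducible
hypersurface, and so equals $\cV$. Every $q\in N$ would then satisfy one of the
countably many equations $\sum_e\pm\nu_e\ell_e(q)\in2\pi\Z$, contrary to Lemma
\ref{l:indep}. Therefore $L$ has rank at least two.

Now assume that the lemma fails. By the Baire category theorem there are
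linearly independent $a,b\in\Z^E$ such that $a\cdot\ell$ and $b\cdot\ell$ both
vanish on a non-empty open subset $H'$ of $H$. Their differentials are linearly
dependent along $H'$. Hence $H'$ is covered by the sets
\[
 Z_c:=\{p\in N':\diff(c\cdot\ell)(p)=0\},
\]
where $c$ ranges over the projective line spanned by $a$ and $b$.

Fix such a $c$ and a vertex $v$ incident to an edge on which $c$ is non-zero.
Points of $Z_c$ satisfy $\sum_jc_{vj}u_j=0$, where $u_j$ is the unit tangent
vector at $p_v$ that points towards $p_j$. If only one coefficient $c_{vj}$ is
non-zero, then $Z_c$ is empty. Otherwise two of the vectors with non-zero
coefficients are linearly independent, because $p\in N'$. Moving the two
corresponding neighbours shows that the $d$ equations have independent
differentials. So $Z_c$ has codimension at least $d$.

The sets $Z_c$ form a one-parameter semialgebraic family, so their union has
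codimension at least $d-1\geq2$. It cannot contain the hypersurface $H'$.
\end{proof}

We are now ready to complete the proof of our second main theorem.

\begin{proof}[Proof of Theorem \ref{t:one} for $d\geq3$]
By Lemmas \ref{l:regular} and \ref{l:base} there is a regular $p^0\in H$ for
which $P(\cos(t\ell(p^0)))$ is not identically zero. Near $p^0$ the map $\ell$
has constant rank $|E|-1$. It therefore maps a neighbourhood of $p^0$ onto an
analytic hypersurface $\{F=0\}$ in a neighbourhood of $\ell(p^0)$, with
$\diff F\neq0$. After changing the sign of $F$, the gradient of $F$ at $\ell(p)$
is a positive multiple of $w(p)$ for all $p$ near $p^0$.

Define $g(p,t):=F(t\ell(p))$. Then $g(p,1)=0$, and $\partial_tg(p,1)$ has the
same sign as $\psi(p)$. If $g(p,t)=0$, then $t\ell(p)$ is realised on the unit
sphere. In that case $P(\cos(t\ell(p)))=0$ and $t^2\in\Sigma(G,p)$.

By the choice of $p^0$ we can fix a small $\eta>0$ with $g(p^0,1+\eta)\neq0$.
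The sign of $g(p,1+\eta)$ is constant for $p$ near $p^0$. On one of the two
sides of $H$, the function $\psi$ has the opposite sign. For every $p$ on that
side and near $p^0$, the function $g(p,\cdot)$ has opposite signs just after $1$
and at $1+\eta$. It thus has a zero $t\in(1,1+\eta)$, and both $1$ and $t^2$
belong to $\Sigma(G,p)$.
\end{proof}

Corollary \ref{c:main} follows at once from Theorems \ref{t:main} and
\ref{t:one}.

\section{How many distances determine a framework and its space?}\label{sec:global}

Call $G$ \emph{globally $d$-rigid in unknown curvature} if the following holds
for every $\kappa$ and almost every $p\in M_\kappa^V$: whenever
$q\in M_{\kappa'}^V$ has the same edge lengths as $p$, we have $\kappa'=\kappa$
and $q$ is congruent to $p$.

\begin{corollary}\label{c:global}
Let $d\geq2$ and $|V|\geq d+2$. Then $G$ is globally $d$-rigid in unknown
curvature if and only if it is globally $d$-rigid and
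$|E|\geq d|V|-\binom{d+1}{2}+2$.
\end{corollary}

\begin{proof}
Global rigidity in $\R^d$ is a generic property \cite{GHT10}, so taking
$\kappa=0$ shows that it is necessary. Conversely, if $G$ is globally $d$-rigid,
then almost every realisation is globally rigid within its own space. For
spheres this is proved in \cite{CW10}, and for hyperbolic spaces in \cite{GT14}.
Thus $G$ is globally $d$-rigid in unknown curvature if and only if it is
globally $d$-rigid and determines curvature. A globally $d$-rigid graph is
rigid, so $r_d(G)=d|V|-\binom{d+1}{2}$, and Corollary \ref{c:main} completes the
proof.
\end{proof}

A graph on at least four vertices is globally $2$-rigid if and only if it is
$3$-connected and remains rigid after the deletion of any edge \cite{JJ05}. We
therefore obtain a purely combinatorial answer for surfaces.

\begin{corollary}
A graph with at least four vertices is globally $2$-rigid in unknown curvature
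if and only if it is $3$-connected, redundantly rigid and has at least $2|V|-1$
edges.
\end{corollary}

\begin{example}
The wheel on $n\geq5$ vertices is globally $2$-rigid and has $2n-2$ edges. It
does not determine curvature, but it does so after any one edge is added. In any
dimension $d\geq2$, the graph $K_{d+2}$ does not determine curvature, whereas
$K_{d+3}$ minus an edge does.
\end{example}

\begin{remark}
The ambiguous realisations in Theorem \ref{t:one} are spherical, and our
constructions use antipodal points in an essential way. We leave open which
graphs with $s_d(G)=1$ have a second compatible curvature on a set of Euclidean
or hyperbolic realisations of positive measure.
\end{remark}

\end{document}
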